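# Truncated resolution model structures beyond group objects: a sharp existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedermann constructed $n$-truncated resolution model structures on cosimplicial objects in a pointed left proper model category, relative to a class of homotopy group objects closed under loops. We remove pointedness and closure under loops, and replace the group structure by Hagemann–Mitschke operations. This condition is strictly weaker than the Malcev condition. For classes closed under countable products we prove that it is also necessary. For cosimplicial spaces we determine exactly when the structures exist, with no closure assumption. We also characterize right properness. The main tool is a Kan replacement for simplicial algebras in a $(k+1)$-permutable variety that is built from finite limits.

## 1. Introduction

### 1.1. The structures

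Model categories have small limits and colimits; factorizations need not be functorial. Throughout, $\mathcal M$ is a left proper model category, not necessarily pointed, and $\mathcal G$ is a class of fibrant objects. Brackets denote morphisms in the homotopy category.

A map $A\to B$ is *$\mathcal G$-monic* if $[B,G]\to[A,G]$ is onto for all $G\in\mathcal G$. An object $I$ is *$\mathcal G$-injective* if $[-,I]$ takes $\mathcal G$-monic maps to surjections. A fibration is *$\mathcal G$-injective* if it has the right lifting property for $\mathcal G$-monic cofibrations.

As in [Bi, Bo], we always assume that there are *enough injectives*: each object has a $\mathcal G$-monic map in $\mathrm{Ho}\,\mathcal M$ to a $\mathcal G$-injective. This is automatic when $\mathcal G$ is a set. The injectives are then the retracts in $\mathrm{Ho}\,\mathcal M$ of products of members of $\mathcal G$.

Let $0\le n\le\infty$. A map of simplicial sets is an *$n$-equivalence* if it is bijective on $\pi_0$, and on $\pi_s$ for $1\le s\le n$ at all base points. The **$n$-$\mathcal G$-structure** on the category $c\mathcal M$ of cosimplicial objects consists of the following classes.

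* A map $X\to Y$ is an *$n$-$\mathcal G$-equivalence* if $\mathrm{Hom}(\tilde Y^\bullet,G)\to \mathrm{Hom}(\tilde X^\bullet,G)$ is an $n$-equivalence for all $G\in\mathcal G$. Here $\tilde X\to\tilde Y$ is a Reedy cofibrant approximation.
* The fibrations are the maps whose relative matching maps are $\mathcal G$-injective fibrations.
* The cofibrations are the maps with the left lifting property for those fibrations that are $n$-$\mathcal G$-equivalences.

In Biedermann's setting these are his classes [Bi, 3.4, 3.7].

### 1.2. Previous results

Extending Dwyer–Kan–Stover [DKS], Bousfield proved that the $\infty$-$\mathcal G$-structure is a left proper simplicial model structure when $\mathcal G$ consists of group objects of $\mathrm{Ho}\,\mathcal M$ and is closed under loops. He treated both the pointed and the unpointed case [Bo, 3.3, 12.4].

Biedermann proved the same for finite $n$ and pointed $\mathcal M$ [Bi, Theorem 3.5]. He noted that no good conditions for right properness were known. Properness was later proved for spaces with $n=\infty$ and $\mathcal G$ the Eilenberg–Mac Lane spaces of a prime field [BRS].

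The weakest replacement for a group structure that I know of in this subject is a *Malcev operation*: a ternary operation $t$ with $t(x,y,y)=x$ and $t(x,x,y)=y$.

* Quillen's model structure [Q, II.4] exists for regular Malcev categories with enough projectives [V].
* Balderrama and Pstrągowski [BP] prove that the models of an infinitary $\infty$-categorical Malcev theory are closed under geometric realizations. They also prove that a space has a Malcev operation up to homotopy if and only if each of its components is an H-space.

These constructions rest on the simplicial objects in question being automatically Kan. That property is *equivalent* to the Malcev condition [JP, BP], so the method goes no further. Other constructions, such as Quillen's second case and Hörmann's for extensive categories [Hö], use smallness hypotheses. These are unavailable for cosimplicial spaces.

### 1.3. New results

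**Definition** (after Hagemann–Mitschke [HM]). An *HM-sequence of length $k\ge1$* on an object $G$ of a category with finite products consists of maps $t_1,\dots,t_k:G^3\to G$ such that
$$t_1(x,y,y)=x,\qquad t_i(x,x,y)=t_{i+1}(x,y,y)\ \ (1\le i<k),\qquad t_k(x,x,y)=y .$$
We call $G$ *permutable* if it has an HM-sequence of some length.

These identities characterize the congruence $(k+1)$-permutable varieties. Length $1$ is the Malcev condition, which group objects satisfy with $xy^{-1}z$. A sequence can be lengthened by appending the third projection.

**Theorem A.**

1. Suppose that, for some $k$, every $G\in\mathcal G$ has an HM-sequence of length $k$ in $\mathrm{Ho}\,\mathcal M$. Then for all $0\le n\le\infty$ the $n$-$\mathcal G$-structure is a left proper simplicial model structure for the external simplicial structure. Moreover:
   * every $\mathcal G$-injective has an HM-sequence of length $k$, and replacing $\mathcal G$ by the class of all fibrant $\mathcal G$-injectives does not change the structure;
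   * its factorizations are functorial if those of $\mathcal M$ are, and the $\mathcal G$-monic maps to injectives can be chosen functorially in $\mathcal M$.

2. For any $\mathcal G$ closed under countable products, the following are equivalent:
   * (a) the $n$-$\mathcal G$-structure is a model structure for some $0\le n\le\infty$;
   * (b) it is a left proper simplicial model structure for every $0\le n\le\infty$;
   * (c) every $G\in\mathcal G$ is permutable in $\mathrm{Ho}\,\mathcal M$.

Part (1) contains Biedermann's theorem. It also shows that closure under products is no restriction in his setting. By (2), the algebraic hypothesis cannot be weakened further for product-closed classes.

Some closure assumption is needed in (2). For $\mathcal M=\mathrm{Set}^{op}$ with the trivial model structure and $\mathcal G=\{\text{point}\}$, one obtains the opposite of the Kan–Quillen structure, although the point is not permutable in $\mathrm{Set}^{op}$. For spaces no closure assumption is needed.

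**Theorem B.** Let $\mathcal M$ be simplicial sets or pointed simplicial sets, and let $0\le n\le\infty$. The $n$-$\mathcal G$-structure is a model structure if and only if every component of every $G\in\mathcal G$ admits an H-space structure.

Thus $\mathcal G=\{S^7\}$ gives model structures, and $\mathcal G=\{S^2\}$ gives none.

**Theorem C.** Under the hypothesis of Theorem A(1), the $n$-$\mathcal G$-structure is right proper if and only if $X\mapsto X\times I$ preserves $n$-$\mathcal G$-equivalences for every fibrant $\mathcal G$-injective $I$. For unpointed simplicial sets, this holds if and only if $\mathrm{Map}(I,G)$ is $\mathcal G$-injective for all such $I$ and all $G\in\mathcal G$.

Simplicial sets with an HM-sequence need not be Kan. The following substitute is the key step.

**Theorem D.** For each $k$ there are an adjunction $L\dashv E$ on simplicial sets and a natural map $S\to ES$ such that:

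* $L$ preserves monomorphisms and finite simplicial sets;
* if $S$ has an HM-sequence of length $k$ in the category of simplicial sets, then $ES$ is a Kan complex and $S\to ES$ is a weak equivalence.

Since $E$ preserves products, arbitrary products of such simplicial sets are homotopy products. This gives the sharp form of the closure result in [BP].

**Corollary E.** Let $\mathcal A$ be an $\infty$-category with small coproducts. The presheaves of spaces on $\mathcal A$ that take small coproducts to products are closed under geometric realizations if and only if every object of $(h\mathcal A)^{op}$ is permutable.

**An example beyond the Malcev case.** Let $\mathcal M$ be the category of diagrams $X_1\rightrightarrows X_0$ of pointed simplicial sets, with the injective model structure. Let $G$ be the discrete graph with vertices $\{0,1\}$ and edges $\{(0,1),(1,1),(1,0)\}$, pointed at the loop.

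The edge set is closed under coordinatewise Boolean implication. Hence Mitschke's operations [Mi]
$$t_1(x,y,z)=(z\Rightarrow y)\Rightarrow x,\qquad t_2(x,y,z)=(x\Rightarrow y)\Rightarrow z$$
form an HM-sequence on $G$. A Malcev operation would take the three listed edges to the non-edge $(0,0)$. Discrete diagrams are fibrant and embed fully in $\mathrm{Ho}\,\mathcal M$, so $G$ is not Malcev there either.

Theorem A therefore applies to $\{G\}$. The resulting structures come from no class of group objects or Malcev objects: the fibrations determine the injectives, and by A(1) all injectives for such a class are Malcev.

We use standard facts about simplicial sets and Reedy structures from [GJ, Hi].

## 2. A uniform Kan replacement

Fix $k$. In this section an *algebra* is a simplicial set with an HM-sequence of length $k$. The identities imply $t_i(x,x,x)=x$. If $S$ is an algebra, so is $S^K$ for every simplicial set $K$.

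Write $I_k$ for the one-dimensional simplicial set $0\to1\to\dots\to k$, and $I_\infty$ for the union of these. The first lemma is classical [HM].

**Lemma 2.1.** If $a,b$ are vertices in the same component of an algebra $S$, there is a directed path $I_k\to S$ from $a$ to $b$.

*Proof.* Write $a\to b$ if there is an edge from $a$ to $b$. This relation is reflexive and compatible with the operations. If $a\to b$, then
$$b=t_1(b,a,a)\to t_1(b,b,a)=t_2(b,a,a)\to\dots\to t_k(b,b,a)=a .$$
So any two vertices of a component are joined by a directed path.

Given $x_0\to\dots\to x_{k+1}$, the edges
$$t_i(x_{i-1},x_i,x_i)\to t_i(x_i,x_i,x_{i+1}),\qquad 1\le i\le k,$$
form a path from $x_0$ to $x_{k+1}$. Thus longer paths can be shortened to length $k$. Shorter paths can be padded with degenerate edges. ∎

Let $F$ be the free algebra functor, formed degreewise. It preserves injections, and $F(\Delta^0)=\Delta^0$ by idempotence. Call a simplicial set *strongly contractible* if its identity is joined to a constant map by a finite zigzag of simplicial homotopies.

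**Lemma 2.2.** The functor $F$ preserves strong contractibility, and each iterated subdivision $\mathrm{sd}^r\Delta^d$ is strongly contractible.

*Proof.* The natural map $F(K)\times\Delta^1\to F(K\times\Delta^1)$ shows that $F$ preserves homotopies. It preserves constant maps because $F(\Delta^0)=\Delta^0$.

The second assertion is well known (cf. [BM]). For a finite poset $V$, let $V'$ be the poset of its nonempty chains, so that $\mathrm{sd}\,NV=NV'$. By induction on $r$, it suffices to show that if $f\le g:V\to V$ are monotone, then $f'$ and $g'$ are joined by a zigzag of inequalities.

Change $f$ into $g$ one value at a time, always at a maximal point of disagreement. This reduces us to maps that differ at one point. Then $h(c)=f(c)\cup g(c)$ is a chain for every chain $c$, and $f'\le h\ge g'$. ∎

Define the cone
$$CA=(A\times I_k)\sqcup_{A\times\{k\}}\Delta^0 .$$
It contains $A=A\times\{0\}$, is weakly contractible, and is finite if $A$ is. Note that $C\emptyset=\Delta^0$.

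**Lemma 2.3.** If $S$ is a strongly contractible algebra, every map $A\to S$ extends over $CA$.

*Proof.* The algebra $S^A$ is connected. Apply Lemma 2.1 to the given map and a constant map. ∎

Regard Kan's $\mathrm{Ex}^\infty S$ as the union of the sequence of natural inclusions $\mathrm{Ex}^rS\subset \mathrm{Ex}(\mathrm{Ex}^{r}S)$. The inclusion $S\subset \mathrm{Ex}^rS$ corresponds to a natural weak equivalence $\lambda:\mathrm{sd}^r\to\mathrm{id}$. The functors $\mathrm{Ex}^r$ and $\mathrm{Ex}^\infty$ preserve finite products, so they take algebras to algebras.

For fixed $d\ge1$, form the pushout along $\lambda$
$$B_r=\partial\Delta^d\sqcup_{\mathrm{sd}^r\partial\Delta^d}\mathrm{sd}^r\Delta^d .$$
It is weakly contractible.

**Lemma 2.4.** There is a finite weakly contractible simplicial set $W\supset\partial\Delta^d$, depending only on $k$ and $d$, such that the canonical map $\partial\Delta^d\to F(B_r)$ extends over $W$ for every $r$.

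*Proof.* Let $\sigma,\tau$ denote nonempty subsets of $\{0,\dots,d\}$, and let $\Delta^\sigma$ be the corresponding face of $\Delta^d$.

Start with the empty simplicial set. For each $\sigma$, in order of increasing size, attach a cone
$$D_\sigma=C\Big(\bigcup_{\tau\subsetneq\sigma}D_\tau\Big).$$
Call the result $D$. It equals the last cone, so it is weakly contractible.

Next start with $\partial\Delta^d\sqcup D$. For each *proper* subset $\sigma$, in order of increasing size, attach a cone
$$W_\sigma=C\Big(\Delta^\sigma\cup D_\sigma\cup\bigcup_{\tau\subsetneq\sigma}W_\tau\Big).$$
Call the result $W$.

Let $D_\partial$ and $W_\partial$ be the unions of the $D_\sigma$ and of the $W_\sigma$ over proper $\sigma$. We have $D_\sigma\cap D_\tau=D_{\sigma\cap\tau}$ and $W_\sigma\cap W_\tau=W_{\sigma\cap\tau}$, these being empty when $\sigma\cap\tau=\emptyset$. All $D_\sigma$ and $W_\sigma$ are weakly contractible. By the gluing lemma and induction, $D_\partial\subset W_\partial$ is a weak equivalence. Hence $W=W_\partial\cup_{D_\partial}D$ is weakly contractible.

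Now fix $r$. Lemmas 2.2 and 2.3 let us construct, cone by cone, a map
$$\varphi:D\to F(\mathrm{sd}^r\Delta^d)\quad\text{with}\quad \varphi(D_\sigma)\subset F(\mathrm{sd}^r\Delta^\sigma).$$
Define $\psi:\partial\Delta^d\sqcup D_\partial\to F(\partial\Delta^d)$ to be the unit on the first summand and $F(\lambda)\varphi$ on the second. It maps $\Delta^\sigma\cup D_\sigma$ into $F(\Delta^\sigma)$. By the same lemmas it extends, cone by cone, to
$$\psi:W_\partial\to F(\partial\Delta^d)\quad\text{with}\quad\psi(W_\sigma)\subset F(\Delta^\sigma).$$
After composition with the maps to $F(B_r)$, the maps $\varphi$ and $\psi$ agree on $D_\partial$. Together they give the required extension. ∎

**Lemma 2.5.** There is a number $c=c(k,d)$ with the following property. For every algebra $S$, each $d$-simplex of $\mathrm{Ex}^\infty S$ with boundary in $S$ is homotopic rel boundary to a simplex of $\mathrm{Ex}^cS$.

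*Proof.* Since $\mathrm{Ex}^\infty W$ is a contractible Kan complex, we can choose $c$ so that $\partial\Delta^d\to\mathrm{Ex}^cW$ extends over $\Delta^d$.

The given simplex $x$ lies in some $\mathrm{Ex}^rS$. Since its boundary lies in $S$, it determines a map $B_r\to S$, and hence a homomorphism $g:F(B_r)\to S$. The simplex $x$ is the image of the tautological simplex $u$ of $\mathrm{Ex}^rF(B_r)$, whose boundary is the canonical map $\partial\Delta^d\to F(B_r)$. By Lemma 2.4 there is a simplex $v$ of $\mathrm{Ex}^cF(B_r)$ with the same boundary.

Choose an anodyne extension $B_r\subset B'$ with $B'$ Kan. Then $B'$ is strongly contractible, and $B_r\to \mathrm{Ex}^\infty S$ extends over $B'$. So the homomorphism $F(B_r)\to \mathrm{Ex}^\infty S$ factors through the strongly contractible algebra $F(B')$. Thus $g$, and with it $\mathrm{Ex}^\infty g$, is null in the homotopy category.

In particular, the sphere formed by $u$ and $v$ becomes null-homotopic in $\mathrm{Ex}^\infty S$. This says that $x$ is homotopic rel boundary to the image of $v$. ∎

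**Proof of Theorem D.** Put $m_0=0$ and $m_d=m_{d-1}+c(k,d)$. Let $ES\subset\mathrm{Ex}^\infty S$ consist of the simplices $x$ such that, for every $j$, each $j$-dimensional face of $x$ lies in $\mathrm{Ex}^{m_j}S$. Here $x$ counts as a face of itself. Since $(m_j)$ is nondecreasing, $ES$ is a simplicial subset. It contains $S$.

For $d\ge1$ there is a natural bijection
$$(ES)_d\cong \mathrm{Hom}(\partial\Delta^d,ES)\times_{\mathrm{Hom}(\mathrm{sd}^{m_d}\partial\Delta^d,S)}\mathrm{Hom}(\mathrm{sd}^{m_d}\Delta^d,S).$$
The first factor is a finite limit of sets $(ES)_j$ with $j<d$. By induction, $S\mapsto(ES)_d$ is corepresented by a finite simplicial set $L\Delta^d$. Hence $E$ has a left adjoint $L$ that preserves finite objects. The bijection also shows that $L\partial\Delta^d\to L\Delta^d$ is a pushout of $\mathrm{sd}^{m_d}\partial\Delta^d\subset\mathrm{sd}^{m_d}\Delta^d$. So $L$ preserves monomorphisms.

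Now let $S$ be an algebra. All vertices of $\mathrm{Ex}^\infty S$ lie in $ES$. A $d$-simplex with boundary in $ES$ has boundary in the algebra $\mathrm{Ex}^{m_{d-1}}S$. By Lemma 2.5 applied to that algebra, it is homotopic rel boundary to a simplex of $\mathrm{Ex}^{m_d}S$. This new simplex lies in $ES$.

The usual skeletal induction, using homotopy extension in the Kan complex $\mathrm{Ex}^\infty S$, now gives a deformation retraction of $\mathrm{Ex}^\infty S$ onto $ES$. Hence $ES$ is Kan and $S\to ES$ is a weak equivalence. ∎

## 3. Two lemmas on HM-sequences

A retract of an object with an HM-sequence has one of the same length, namely $r\circ t_i\circ s^3$ where $rs=\mathrm{id}$. In particular this applies to the factors of a nonempty product of simplicial or bisimplicial sets.

**Lemma 3.1 (strictification).** Let $Z$ be a Kan complex or a Reedy fibrant simplicial space. If $Z$ has an HM-sequence of length $k$ in the homotopy category, then it has a strict one of length $k$.

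*Proof.* In both cases we are in a simplicial model category whose cofibrations are the monomorphisms. The maps $\alpha(x,y)=(x,y,y)$ and $\beta(x,y)=(x,x,y)$ are monomorphisms $Z^2\to Z^3$. Their images meet in the diagonal.

Choose representatives $t_i$. By homotopy extension, change them successively so that $t_1\alpha=\mathrm{pr}_1$ and $t_{i+1}\alpha=t_i\beta$ hold strictly. Then $b=t_k\beta$ is homotopic to $\mathrm{pr}_2$ and restricts to the identity on the diagonal.

Restriction to the diagonal is a Kan fibration $\mathrm{Map}(Z^2,Z)\to\mathrm{Map}(Z,Z)$. It has the section $u\mapsto u\circ\mathrm{pr}_2$, so it is surjective on fundamental groups at $\mathrm{pr}_2$. By the exact sequence, $b$ and $\mathrm{pr}_2$ lie in the same component of the fibre over the identity. That is, they are homotopic rel diagonal.

Glue this homotopy on $\beta(Z^2)$ to the constant homotopy on $\alpha(Z^2)$, and extend to a homotopy of $t_k$. Its endpoint is a new $t_k$ that satisfies both required identities. ∎

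Let $G$ be an object of a category $\mathcal H$ with countable products. For a countable set $J$ put $T(J)=\mathcal H(G^J,G)$, and write $x_j\in T(J)$ for the $j$-th projection. The functor $T$ is covariant, and we apply it degreewise to simplicial sets.

Order the edges of $\Delta^1$ as $11,01,00$. An edge of $T(\Delta^1)$ is then a ternary operation $t$, with source $t(x_1,x_0,x_0)$ and target $t(x_1,x_1,x_0)$. Therefore:

$(\dagger)$ *An HM-sequence of length $k$ on $G$ is the same as a directed path of $k$ edges from $x_1$ to $x_0$ in $T(\Delta^1)$.*

**Lemma 3.2.** Suppose that $x_m$ and $x_0$ are joined in $T(I_\infty)$ by a path of $\ell$ edges with arbitrary orientations, where $1\le\ell<m$. Then $G$ is permutable.

*Proof.* Define $\phi_j:\mathbb N\to\{0,1\}$ by $\phi_j(a)=1$ if and only if $a\ge j$. For every edge $a\to b$ of $I_\infty$, degenerate or not,
$$\phi_{j+1}(a)\le\phi_j(b)\qquad\text{and}\qquad\phi_{j+1}(b)\le\phi_j(a).$$
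These inequalities define two functions $(I_\infty)_1\to(\Delta^1)_1$. Applying $T$, we see that each edge $u\to v$ of $T(I_\infty)$ yields edges $\phi_{j+1}u\to\phi_jv$ and $\phi_{j+1}v\to\phi_ju$ of $T(\Delta^1)$.

Let $x_m=u_0,u_1,\dots,u_\ell=x_0$ be the given path. We obtain a directed path
$$x_1=\phi_mu_0\to\phi_{m-1}u_1\to\dots\to\phi_{m-\ell}u_\ell=x_0 .$$
Now apply $(\dagger)$. ∎

## 4. Construction of the model structures

The formal parts of this section follow Quillen [Q], Bousfield [Bo] and Bousfield–Friedlander [BF]. The new input enters in Lemmas 4.4 and 4.5.

We dualize. Put $\mathcal N=\mathcal M^{op}$, a right proper model category, and let $\mathcal P$ be $\mathcal G$ regarded as a class of cofibrant objects of $\mathcal N$. The words *epic* and *projective* are dual to $\mathcal G$-monic and $\mathcal G$-injective.

Enlarge $\mathcal P$ to contain every cofibrant object isomorphic in $\mathrm{Ho}\,\mathcal N$ to one of its members. This changes neither the hypotheses nor the three classes of maps (see Lemma 4.2(c) for the weak equivalences).

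### 4.1. Preliminaries

The first lemma is the dual of results in [Bo, §3]. It needs no group structure.

**Lemma 4.1.**

(a) Let $p:X\to Y$ be a fibration and $Q$ cofibrant. A map $Q\to Y$ that lifts through $p$ in $\mathrm{Ho}\,\mathcal N$ lifts strictly.

(b) A fibration $p$ is epic if and only if $\mathrm{Hom}(P,p)$ is onto for all $P\in\mathcal P$.

(c) Projective cofibrations and epic fibrations form a weak factorization system. Every projective cofibration is a retract of a composite $A\to A\sqcup Q\to B$, where $Q$ is cofibrant and projective and the second map is a trivial cofibration.

*Proof.* (a) Approximate $p$ by a fibration $\hat X\to\hat Y$ between fibrant objects. Homotopy lifting gives a strict lift $Q\to\hat X$, hence a map $Q\to Y\times_{\hat Y}\hat X$ over $Y$. By right properness, $X\to Y\times_{\hat Y}\hat X$ is a weak equivalence between fibrant objects of $\mathcal N/Y$. Since $Q$ is cofibrant there, it maps to $X$ over $Y$.

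(b) One direction is (a). For the other, represent a class in $[P,Y]$ by a map $P\to\hat Y$. Factor this as a trivial cofibration $P\to P''$ followed by a fibration. Let $P'$ be a cofibrant replacement of $P''\times_{\hat Y}Y$. By right properness $P'\cong P$ in $\mathrm{Ho}\,\mathcal N$, and $P'\to Y$ represents the given class. This map lifts by hypothesis.

(c) Let $A\to Y$ be a map. By the argument just given, there is an actual epic map $Q\to Y$ with $Q$ cofibrant and projective. Factor $A\sqcup Q\to Y$ as a trivial cofibration $A\sqcup Q\to B$ followed by a fibration. This fibration is epic, and $A\to B$ is a projective cofibration by (a). The retract argument finishes the proof. ∎

Let $X\in s\mathcal N$, let $A\in\mathcal N$, and let $K$ be a simplicial set. Put $h_AX=\mathrm{Hom}(A,X_\bullet)$, and define $\{K,X\}\in\mathcal N$ by
$$\mathrm{Hom}(A,\{K,X\})=\mathrm{Hom}(K,h_AX).$$
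The external simplicial structure is given by $(X\otimes K)_s=\coprod_{K_s}X_s$ and $(X^K)_s=\{K\times\Delta^s,X\}$. Thus $h_A(X^K)=(h_AX)^K$. We identify objects of $\mathcal N$ with constant simplicial objects.

If $i:K\to K'$ is a monomorphism and $f:X\to Y$ is a Reedy (trivial) fibration, then
$$\langle i,f\rangle:\{K',X\}\to\{K,X\}\times_{\{K,Y\}}\{K',Y\}$$
is a (trivial) fibration. Hence $f^i:X^{K'}\to X^K\times_{Y^K}Y^{K'}$ is a Reedy (trivial) fibration.

For cofibrant $P$, it follows that $h_P$ takes Reedy trivial fibrations to trivial Kan fibrations. By Ken Brown's lemma it has a derived functor $H_PX=h_P\hat X$, where $\hat X$ is a Reedy fibrant replacement.

**Lemma 4.2.**

(a) $H_P$ takes simplicial homotopy equivalences to weak equivalences.

(b) There is a natural bijection $\pi_0H_PX\cong\pi_0[P,X_\bullet]$.

(c) Let $P^*$ be a cosimplicial resolution with $P^0=P$. For levelwise fibrant $X$ there is a natural equivalence $H_PX\simeq\mathrm{diag}\,\mathrm{Hom}(P^*,X_\bullet)$.

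*Proof.* (a) A homotopy $X\to Y^{\Delta^1}$ gives a map to the Reedy fibrant object $\hat Y^{\Delta^1}$. The two evaluations $(h_P\hat Y)^{\Delta^1}\to h_P\hat Y$ are homotopic. So $H_P$ identifies simplicially homotopic maps.

(b) The map $h_P\hat X\to[P,\hat X_\bullet]$ is degreewise onto. Homotopic maps $P\to\hat X_0$ are joined by an edge of $h_P\hat X$, by homotopy lifting for the fibration $\hat X_1\to\hat X_0\times\hat X_0$.

(c) The right side preserves levelwise weak equivalences of levelwise fibrant objects, so we may assume $X$ is Reedy fibrant. The vertex maps $P^0\to P^q$ are trivial cofibrations, so the maps $h_{P^q}X\to h_PX$ are trivial Kan fibrations. Their common sections $h_PX\to h_{P^q}X$ are therefore weak equivalences. Take diagonals. ∎

Call a map of spaces *$n$-cartesian* if it is bijective on $\pi_s$ for all $s>n$ at all base points. Every map is $\infty$-cartesian.

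Let $n$ be finite, and write $\tau_n$ for Postnikov truncation. Comparing fibres shows that $A\to B$ is $n$-cartesian exactly when $A\simeq B\times^h_{\tau_nB}\tau_nA$. Suppose this holds, and let $A'\to B'$ be its homotopy base change along a map $B'\to B$. Then
$$A'\to\tau_nB'\times^h_{\tau_nB}\tau_nA$$
is a base change of $B'\to\tau_nB'$, so it has $n$-connected fibres. Its target is $n$-truncated, hence is $\tau_nA'$. We conclude:

$(\ddagger)$ *The $n$-cartesian maps are stable under homotopy base change. A homotopy base change of an $n$-equivalence along an $n$-cartesian map is an $n$-equivalence.*

Define the following classes of maps in $s\mathcal N$.

* $\mathcal W_n$: the maps $f$ such that $H_Pf$ is an $n$-equivalence for all $P\in\mathcal P$.
* $\mathcal C$: the maps whose relative latching maps are projective cofibrations.
* $\mathcal F$ (respectively $\mathcal T$): the Reedy fibrations $f$ such that $h_Pf$ is a Kan fibration (respectively a trivial Kan fibration) for all $P\in\mathcal P$.
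* $\mathcal F_n$: the maps $f\in\mathcal F$ such that $H_Pf$ is $n$-cartesian for all $P\in\mathcal P$.

The classes $\mathcal W_n$ and $\mathcal C$ are dual to the weak equivalences and the fibrations of the $n$-$\mathcal G$-structure.

By Lemma 4.1(b), a Reedy fibration $f$ lies in $\mathcal F$ (respectively $\mathcal T$) if and only if $\langle i,f\rangle$ is epic for all horn (respectively boundary) inclusions $i$. The usual Reedy induction, applied to Lemma 4.1(c), therefore shows that $(\mathcal C,\mathcal T)$ is a weak factorization system.

**Lemma 4.3.**

(a) Let $f\to\hat f$ be a levelwise weak equivalence between Reedy fibrations $f:X\to Y$ and $\hat f:\hat X\to\hat Y$, with $\hat Y$ Reedy fibrant. Then $f\in\mathcal F$ if and only if $\hat f\in\mathcal F$, and likewise for $\mathcal T$.

(b) For $P\in\mathcal P$, the functor $H_P$ takes pullbacks along maps in $\mathcal F$ to homotopy pullbacks.

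(c) We have $\mathcal F_n\cap\mathcal W_n=\mathcal T$. The class $\mathcal F_n$ is closed under composition, retracts and pullback. The class $\mathcal W_n$ is closed under pullback along maps in $\mathcal F_n$.

*Proof.* (a) It suffices to show that, for $i:K\subset\Delta^s$, the comparison map from the target of $\langle i,f\rangle$ to that of $\langle i,\hat f\rangle$ is a weak equivalence. It factors as
$$\{K,X\}\times_{\{K,Y\}}Y_s\to\{K,\hat X\}\times_{\{K,\hat Y\}}Y_s\to\{K,\hat X\}\times_{\{K,\hat Y\}}\hat Y_s .$$
The second map is a weak equivalence by right properness.

Also by right properness, $X\to Y\times_{\hat Y}\hat X$ is a weak equivalence between fibrant objects of the Reedy slice category $s\mathcal N/Y$. The first map is its image under $\{K,-\}\times_{\{K,Y\}}Y_s$. This functor preserves trivial fibrations, so Ken Brown's lemma applies.

(b) Replace the cospan by a levelwise equivalent cospan of Reedy fibrant objects in which the map $f\in\mathcal F$ becomes a Reedy fibration $\hat f$. By right properness, this changes the pullback only by a levelwise weak equivalence. Now $h_P$ preserves pullbacks, and $h_P\hat f$ is a Kan fibration by (a).

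(c) The equality follows from (a), since a map of spaces is a weak equivalence exactly when it is an $n$-cartesian $n$-equivalence. Closure under composition and retracts is immediate. The remaining claims follow from (b) and $(\ddagger)$. ∎

### 4.2. Factorization

For the rest of Section 4, assume either the hypothesis of Theorem A(1), or that $\mathcal G$ is closed under countable products and satisfies A(2)(c).

**Lemma 4.4.** For each Reedy fibrant $X$ there is a $k$ such that every $h_PX$, $P\in\mathcal P$, has a strict HM-sequence of length $k$. Under the hypothesis of A(1), the given $k$ works for all $X$.

*Proof.* Consider the simplicial space $Z_s=\mathrm{Hom}(P^*,X_s)$. It is Reedy fibrant because $\mathrm{Hom}(P^*,-)$ is a right Quillen functor.

A coproduct of cosimplicial resolutions is a resolution of the coproduct. Weak equivalences of resolutions induce levelwise weak equivalences on $Z$ [Hi, Chapter 16]. So $P\mapsto Z$ defines a functor from $(\mathrm{Ho}\,\mathcal N)^{op}$ to the homotopy category of simplicial spaces that preserves finite products.

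An HM-sequence on $P$ in $(\mathrm{Ho}\,\mathcal N)^{op}$ thus gives one on $Z$, which we make strict by Lemma 3.1. Taking the vertices of each $Z_s$ gives a strict HM-sequence of the same length on $h_PX$. This settles the case of A(1).

In the other case, suppose there is no common length. For each $j$ choose $P_j\in\mathcal P$ such that $h_{P_j}X$ has no HM-sequence of length $j$. These simplicial sets are nonempty. Their product is $h_{\coprod P_j}X$, which has an HM-sequence of some length $k$. So does its retract $h_{P_k}X$, a contradiction. ∎

**Lemma 4.5.** Every map $f:X\to Y$ factors as a map $X\to Z$ in $\mathcal W_n$ followed by a map $Z\to Y$ in $\mathcal F_n$. The second map can be chosen to be a pullback of a map $q\in\mathcal F$ between Reedy fibrant objects on which every $h_P$, $P\in\mathcal P$, is an $n$-truncated Kan complex.

*Proof.* Choose a Reedy fibrant approximation $\hat X\to\hat Y$. Choose $k$ as in Lemma 4.4 for both objects, and take $L\dashv E$ from Theorem D.

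For $V\in s\mathcal N$ define $(EV)_s=\{L\Delta^s,V\}$. There is a natural map $V\to EV$, and $h_PEV=Eh_PV$. The matching maps of $EV$ are
$$\{L\Delta^s,V\}\to\{L\partial\Delta^s,V\}.$$
Since $L$ preserves monomorphisms, $E$ preserves Reedy fibrancy. The same holds for $\mathrm{cosk}_{n+1}$, with $\mathrm{sk}_{n+1}$ in place of $L$.

Put $RX=\mathrm{cosk}_{n+1}E\hat X$ and $RY=\mathrm{cosk}_{n+1}E\hat Y$, omitting the coskeleton if $n=\infty$. The $(n+1)$-coskeleton of a Kan complex is a Kan model of its $n$-th Postnikov section. By Theorem D, $h_PRX$ and $h_PRY$ are therefore $n$-truncated Kan complexes, and the maps $X\to RX$ and $Y\to RY$ lie in $\mathcal W_n$.

Form the mapping path factorization
$$RX\to U=RX\times_{RY}(RY)^{\Delta^1}\xrightarrow{\ q\ }RY .$$
The map $U\to RX\times RY$ is a pullback of $(RY)^{\Delta^1}\to RY\times RY$. So $q$ is a Reedy fibration between Reedy fibrant objects. The functor $h_P$ takes this factorization to the usual mapping path factorization of Kan complexes. Hence $RX\to U$ lies in $\mathcal W_\infty$ and $q$ has the stated form. In particular $q\in\mathcal F_n$.

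Let $Z=Y\times_{RY}U$. By Lemma 4.3(c), $Z\to Y$ lies in $\mathcal F_n$ and $Z\to U$ lies in $\mathcal W_n$. Since $X\to U$ lies in $\mathcal W_n$, so does $X\to Z$. ∎

### 4.3. Proof of Theorem A(1), and of (c)⇒(b)

We show that $\mathcal C$, $\mathcal W_n$ and $\mathcal F_n$ are the cofibrations, weak equivalences and fibrations of a right proper simplicial model structure on $s\mathcal N$. Its opposite is then the $n$-$\mathcal G$-structure.

*Model axioms.* The two-out-of-three and retract axioms are clear. Since $\mathcal F_n\cap\mathcal W_n=\mathcal T$, the system $(\mathcal C,\mathcal T)$ supplies one factorization and one lifting axiom. For the other factorization, apply Lemma 4.5 and then factor $X\to Z$ using $(\mathcal C,\mathcal T)$.

Consider a lifting problem from $j:A\to B$ in $\mathcal C\cap\mathcal W_n$ to $X\to Y$ in $\mathcal F_n$. Use Lemma 4.5 to factor the induced map as $A\to Z\to B\times_YX$. The composite $Z\to B$ lies in $\mathcal F_n$, and it lies in $\mathcal W_n$ by two-out-of-three. So it lies in $\mathcal T$, and $j$ lifts against it. The resulting map $B\to Z\to X$ solves the problem.

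Right properness is part of Lemma 4.3(c).

*The simplicial axiom.* Fix a monomorphism $i$ of simplicial sets. Since $h_P(f^i)=(h_Pf)^i$, we have $f^i\in\mathcal F$ for $f\in\mathcal F$. If in addition $f\in\mathcal T$ or $i$ is anodyne, then $f^i\in\mathcal T$.

It remains to show that $f\in\mathcal F_n$ implies $f^i\in\mathcal F_n$. By adjunction, the class $\{f: f^i\in\mathcal F_n\}$ is defined by a right lifting property. It is therefore closed under composition, pullback and retracts. It contains $\mathcal T$. It also contains the maps $q$ of Lemma 4.5, because $q^i$ is again a map in $\mathcal F$ between Reedy fibrant objects on which each $h_P$ is $n$-truncated.

By the retract argument, every $f\in\mathcal F_n$ is a retract of the composite of a map in $\mathcal T$ and a pullback of such a $q$. This proves the axiom, and with it (c)⇒(b).

Now assume the hypothesis of A(1).

*Functoriality.* One functor $E$ serves for all objects. Under the stated assumptions, the factorizations in Lemma 4.1(c), in the Reedy induction and in Lemma 4.5 are all functorial.

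*Dependence on the injectives.* Let $Q$ be cofibrant and projective, and let $X$ be a Reedy fibrant replacement of $Q\otimes\Delta^1$. Let $K$ be obtained from $\Delta^1$ by attaching a copy of $I_k$ running from $1$ to $0$.

By Lemmas 4.4, 2.1 and 4.1(b), the fibration $\{K,X\}\to\{\Delta^1,X\}$ is epic. Hence the tautological edge of $h_QX$ extends over $K$. Passing to $[Q,X_\bullet]$ and using $(\dagger)$ gives an HM-sequence of length $k$ for $Q$.

So our construction applies to the class of all cofibrant projectives. This class defines the same epic maps as $\mathcal P$, hence the same cofibrations. It also defines the same fibrant objects. These are the Reedy fibrant $X$ for which $X_s\to\{K',X\}$ is epic whenever $K'\subset\Delta^s$ is a horn, or is $\partial\Delta^s$ with $s\ge n+2$.

By an observation of Joyal, a model structure is determined by its cofibrations and fibrant objects [Ri, 15.3.1]. The two structures therefore coincide. ∎

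## 5. Necessity and applications

Suppose that the $n$-$\mathcal G$-structure is a model structure for some $n$, and let $P\in\mathcal P$. The map $P\otimes\{0\}\to P\otimes\Delta^1$ lies in $\mathcal C$ by adjunction, and in $\mathcal W_n$ by Lemma 4.2(a).

The map $P\otimes\{0\}\to P\otimes I_\infty$ is a countable composite of pushouts of this map. So it is a trivial cofibration, and its retraction $P\otimes I_\infty\to P$ lies in $\mathcal W_n$.

**Proof of Theorem A(2).** Only (a)⇒(c) remains. Let $Q=\coprod_{m\in\mathbb N}P$, which lies in $\mathcal P$. By the above and Lemma 4.2(b),
$$\pi_0[Q,(P\otimes I_\infty)_\bullet]\to[Q,P]$$
is bijective. In the notation of Section 3, $[Q,(P\otimes I_\infty)_\bullet]=T(I_\infty)^{\mathbb N}$.

The vertices $(x_m)_m$ and $(x_0)_m$ have the same image in $[Q,P]$. They are therefore joined by a path of some finite length $\ell\ge1$. Project to the factor $m=\ell+1$ and apply Lemma 3.2. ∎

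**Proof of Theorem B.** Suppose that all components of each $G\in\mathcal G$ are H-spaces. By the result of [BP] quoted in §1.2, $G$ has a Malcev operation up to homotopy. By Lemma 3.1 it has a strict one. This is idempotent, so it preserves any base point. Theorem A(1) applies with $k=1$.

Conversely, suppose that the model structure exists, and let $G\in\mathcal G$. Write $G^{I_\infty}$ for the cosimplicial space $s\mapsto G^{(I_\infty)_s}$. We saw above that evaluation $G^{I_\infty}\to G$ at the vertex $0$ is a trivial fibration.

Regard $\mathbb N$ as a discrete space, pointed at $0$ in the pointed case. The pullback $\mathbb N\times G^{I_\infty}\to\mathbb N\times G$ is again a trivial fibration. Its diagonal section therefore induces a bijection
$$\pi_0[\mathbb N\times G^{I_\infty},G]\to[\mathbb N\times G,G].$$
The maps $(m,g)\mapsto g_m$ and $(m,g)\mapsto g_0$ from $\mathbb N\times G^{\mathbb N}$ to $G$ have the same image. So they are joined by a path of some length $\ell\ge1$. Forget base points and restrict to $m=\ell+1$. Lemmas 3.2 and 3.1 give a strict HM-sequence $t_1,\dots,t_k$ on $G$.

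By idempotence, the $t_i$ preserve each component and fix each vertex. We may therefore assume that $G$ is connected with base point $e$. Following Taylor's method [T], we examine the induced homomorphisms on $\pi=\pi_s(G,e)$ for $s\ge1$. They have the form
$$t_i(x,y,z)=a_i(x)\,b_i(y)\,c_i(z),$$
where $a_i,b_i,c_i$ are endomorphisms with pairwise commuting images. Let $a_{k+1}$ be the trivial endomorphism. The HM identities give $a_1=\mathrm{id}$ and $a_{i+1}(x)=a_i(x)b_i(x)$.

Suppose that $a_i(x)\equiv x$ modulo the centre for all $x$. The image of $b_i$ commutes with that of $a_i$, so it is central. Hence $a_{i+1}(x)\equiv x$ as well. By induction this holds for $a_{k+1}$, so $\pi$ is abelian. In additive notation, using idempotence,
$$t_i(x,y,z)=z+a_i(x-y)+a_{i+1}(y-z).$$

Define maps $G^3\to G$ by
$$w_{k+1}(x,y,z)=z,\qquad w_i(x,y,z)=w_{i+1}\big(z,y,t_i(x,y,z)\big).$$
By descending induction, $w_i$ induces $z+a_i(x-y)$ on each homotopy group. Thus $w_1$ induces $x-y+z$.

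It follows that both axis restrictions of $\mu(x,z)=w_1(x,e,z)$ are pointed homotopy equivalences. Precomposing $\mu$ with their homotopy inverses gives an H-space structure. ∎

**Proof of Corollary E.** Assume that all objects are permutable. Let $X_\bullet$ be a simplicial object of product-preserving presheaves, and let $P=\coprod_jP_j$. We must show that $|X_\bullet(P)|\to\prod_j|X_\bullet(P_j)|$ is an equivalence. If some $X_0(P_j)$ is empty, both sides are empty.

Otherwise choose Reedy fibrant models $Z^j$ of the simplicial spaces $X_\bullet(P_j)$. Their product models $X_\bullet(P)$. By Lemma 3.1 it has a strict HM-sequence of some length $k$, and so does each factor.

Let $S^j$ be the simplicial set whose $s$-simplices are the vertices of $Z^j_s$. Lemma 4.2(c), for $\mathcal N$ the simplicial sets and $P$ a point, gives
$$S^j\simeq|Z^j|\qquad\text{and}\qquad\prod_j S^j\simeq\Big|\prod_j Z^j\Big|.$$
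By Theorem D, $\prod_j S^j\to\prod_j ES^j$ is a weak equivalence, and its target is the homotopy product of the $S^j$. This proves closure under realizations.

Conversely, assume closure, and let $P\in\mathcal A$. Then $|\mathrm{map}(-,P\otimes I_\infty)|$ takes coproducts to products. Evaluating on $\coprod_{\mathbb N}P$ and taking components gives a bijection
$$\pi_0\big(T(I_\infty)^{\mathbb N}\big)\to\big(\pi_0T(I_\infty)\big)^{\mathbb N}.$$
Each $x_m$ lies in the component of $x_0$. So $(x_m)_m$ and $(x_0)_m$ are joined by a finite path, and Lemma 3.2 applies as before. ∎

## 6. Right properness

We prove Theorem C. The criterion and the bar construction argument are adapted from Rezk's treatment of simplicial algebras [Re, §9], which generalizes an argument of Dwyer and Kan.

In dual form, we must show that $s\mathcal N$ is left proper if and only if $-\sqcup Q$ preserves $\mathcal W_n$ for every cofibrant projective $Q$. Necessity holds because $X\to X\sqcup Q$ lies in $\mathcal C$. Assume the condition from now on.

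*Diagonals.* If a map of bisimplicial objects of $\mathcal N$ lies in $\mathcal W_n$ on each row, or on each column, then its diagonal lies in $\mathcal W_n$. To see this, replace the objects by levelwise fibrant ones. By Lemma 4.2(c), $H_P$ of the diagonal is the realization of $H_P$ of the rows (or columns). Realization preserves levelwise $n$-equivalences, because Postnikov truncation is a localization of spaces.

In particular, $-\sqcup(Q\otimes K)$ preserves $\mathcal W_n$ for every finite simplicial set $K$.

*Flat maps.* Call $A\to B$ *flat* if $B\sqcup_A-$ preserves $\mathcal W_n$ on objects under $A$. Flat maps are closed under pushout, composition and retracts. They include the Reedy trivial cofibrations. It suffices to show that all maps in $\mathcal C$ are flat.

First take $A=Q\otimes\partial\Delta^s$ and $B=Q\otimes\Delta^s$. For $X$ under $A$, form the two-sided bar construction
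$$\mathrm{Bar}_p(X)=B\sqcup A^{\sqcup p}\sqcup X,$$
augmented over $B\sqcup_AX$. In each simplicial degree $j$, the map $A_j\to B_j$ is the inclusion of a summand. So the augmentation in that degree is a simplicial homotopy equivalence in the $p$-direction. By Lemma 4.2(a) and the diagonal principle, $\mathrm{diag}\,\mathrm{Bar}(X)\to B\sqcup_AX$ lies in $\mathcal W_n$.

Each functor $\mathrm{Bar}_p$ preserves $\mathcal W_n$, and hence so does $\mathrm{diag}\,\mathrm{Bar}$. Thus $A\to B$ is flat.

Now let $A\to B$ be any map in $\mathcal C$, and put $A^{(s)}=A\sqcup_{\mathrm{sk}_sA}\mathrm{sk}_sB$, with $A^{(-1)}=A$. The map $A^{(s-1)}\to A^{(s)}$ is a pushout of the pushout-product of the $s$-th relative latching map with $\partial\Delta^s\subset\Delta^s$. By Lemma 4.1(c), this pushout-product is a retract of a composite of two flat maps: a pushout of some $Q\otimes\partial\Delta^s\to Q\otimes\Delta^s$, followed by a Reedy trivial cofibration. Hence every $A\to A^{(s)}$ is flat.

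Finally, $A^{(s)}\sqcup_AX\to B\sqcup_AX$ is an isomorphism in degrees $\le s$. By Lemma 4.2(c), it induces bijections on $\pi_jH_P$ for $j<s$. Letting $s$ grow shows that $A\to B$ is flat. This proves the first assertion of Theorem C.

*Spaces.* Let $\mathcal M$ be unpointed simplicial sets. Then $\tilde X\times I$ is a Reedy cofibrant approximation of $X\times I$, and
$$\mathrm{Hom}(\tilde X\times I,G)=\mathrm{Hom}(\tilde X,J),\qquad J=\mathrm{Map}(I,G).$$
If all these $J$ are injective, then $-\times I$ preserves $n$-$\mathcal G$-equivalences, because by A(1) these may be tested on all fibrant injectives.

Conversely, suppose that $-\times I$ preserves $n$-$\mathcal G$-equivalences. Choose a fibrant replacement $J\to Z^\bullet$ of the constant cosimplicial object. By the displayed identity and Lemma 4.2(b), $\pi_0[Z^\bullet,J]\to[J,J]$ is bijective. So $J$ is a homotopy retract of $Z^0$. The object $Z^0$ is injective by Lemma 4.1(c), and hence so is $J$. ∎

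**Examples.** For spaces the criterion does not depend on $n$.

1. Let $\mathcal G=\{K(\mathbb F,j)\}_{j\ge0}$ for a field $\mathbb F$. Then $\mathrm{Map}(I,K(\mathbb F,j))\simeq\prod_iK(H^{j-i}(I;\mathbb F),i)$, and each cohomology group is a product of copies of $\mathbb F$. So all the $n$-$\mathcal G$-structures are proper. For $n=\infty$ and prime fields this recovers the result of [BRS].

2. Let $\mathcal G=\{K(\mathbb Z,j)\}_{j\ge0}$. The injectives have torsion-free fundamental groups, whereas
$$\pi_1\mathrm{Map}(K(\mathbb Z,3),K(\mathbb Z,7))=H^6(K(\mathbb Z,3);\mathbb Z)=\mathbb Z/2 .$$
So none of the $n$-$\mathcal G$-structures is right proper.
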